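\documentclass[12pt,leqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem*{TH1}{Theorem 1}
\newtheorem*{TH2}{Theorem 2}
\newtheorem*{TH3}{Theorem 3}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Problem}{Problem}[section]
\newtheorem{Claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\widim}{widim}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\med}{med}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}

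\begin{document}

\title[The relative embedding problem]{The relative embedding problem in topological dynamics and conditional mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:X\to Y$ be a factor map of $\Z^k$-actions, where $X$ has the marker property. We prove that $X$ embeds over $Y$ in $([0,1]^L)^{\Z^k}\times Y$ whenever the conditional mean dimension of $\pi$ is less than $L/2$. The constant is optimal, and the mean dimensions of $X$ and $Y$ may be infinite. This removes the hypothesis that $Y$ has finite Rokhlin dimension $D$, and the resulting factor $D+1$, from theorems of Gutman--Qiao--Szab\'o and Liang. The result holds for free actions of amenable groups with the uniform Rokhlin property and comparison. For minimal $X$ we give a necessary and sufficient condition, and show that if one observable gives an embedding, then a generic one does. Lastly, we show that for arbitrary $\Z$-actions, with dynamical dimension in place of mean dimension, the asymptotically optimal relative constant is $1/4$ rather than $1/2$.
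\end{abstract}
\maketitle

\section{Introduction}

A basic way to understand a dynamical system is to realize it inside a shift space, that is, to recover its states from a sequence of measurements. Often a part of the state is known in advance and only the rest has to be measured. This paper asks how many measurements per unit of time are then needed.

Let $G$ be a countably infinite amenable group with identity $e$; the main example is $\Z^k$. A \textbf{system} $(X,G)$ is an action by homeomorphisms on a nonempty compact metric space. An observable $f\in C(X,[0,1]^L)$ induces an equivariant map into the $L$-cubical shift,
\[
I_f:X\to([0,1]^L)^G,\qquad I_f(x)=(f(tx))_{t\in G}.
\]
We call a factor map $\pi:X\to Y$ \textbf{$L$-embeddable} if $I_f\times\pi$ is injective for some such $f$.

\begin{Problem}\label{problem}
Given a factor map $\pi:X\to Y$, for which $L\in\N$ is it $L$-embeddable?
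\end{Problem}

We first recall what is known when $Y$ is a point. Gromov's mean dimension \cite{Gro} gives the necessary condition $\mdim(X)\le L$ \cite{LW}. Lindenstrauss \cite{Lin} proved that $\mdim(X)<L/36$ is sufficient for extensions of infinite minimal $\Z$-actions. The optimal condition is $\mdim(X)<L/2$: Lindenstrauss and Tsukamoto \cite{LT} constructed a minimal system of mean dimension $L/2$ which does not embed. Sufficiency was proved by Gutman and Tsukamoto \cite{GT} for minimal $\Z$-actions, by Gutman, Qiao and Tsukamoto \cite{GQT} for $\Z^k$-actions with the marker property, and by Naryshkin \cite{Nar} for free actions with the uniform Rokhlin property and comparison (\textbf{URPC}). Gutman and Liu \cite{GuL} showed that in the last case a generic observable works. Some hypothesis on towers is needed, since Dranishnikov and Levin \cite{DL} found a free $\Z$-action of mean dimension zero which embeds in no cubical shift. For arbitrary $\Z$-actions, Shi \cite{Shi} proved that it suffices for Meyerovitch's dynamical dimension \cite{Mey} to be less than $L/2$.

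Less is known for general $Y$. Gutman, Qiao and Szab\'o \cite[Theorem 3.1]{GQS} proved for $\Z^k$-actions that if $Y$ has Rokhlin dimension $D$ and $\mdim(X)<L/2$, then $\pi$ is $(D+1)L$-embeddable, by a generic observable. The later results above improve on this, but they make no use of $\pi$ and say nothing when $\mdim(X)$ is large. Liang \cite{Lia} introduced the conditional mean dimension $\mdim(X|Y)\le\mdim(X)$, which counts only the parameters not supplied by $Y$. In \cite[Theorem 2.11]{Lia} he states the embedding of \cite{GQS} under the hypothesis $\mdim(X|Y)<L/2$, still with finite Rokhlin dimension and with $(D+1)L$ coordinates. Our first result, which does not rely on his, gives the optimal number of coordinates and assumes nothing about $Y$. The definitions are in Section 2.

\begin{TH1}
Let $(X,G)$ be a free action with URPC and $\pi:X\to Y$ a factor map. If $\mdim(X|Y)<L/2$, then $\pi$ is $L$-embeddable.
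\end{TH1}

For $\Z^k$, and indeed for every abelian group, URPC is equivalent to the marker property \cite{GLT,Niu,Nar}. For any amenable group, it holds for all extensions of free finite dimensional actions \cite{GlL,Nar}. In the setting of \cite{GQS} we obtain the following.

\begin{Corollary}\label{cor:Zk}
Let $\pi:X\to Y$ be a factor map of $\Z^k$-actions with $\mdim(X|Y)<L/2$. If $X$ has the marker property, in particular if $Y$ has finite Rokhlin dimension, then $X$ embeds over $Y$ in $([0,1]^L)^{\Z^k}\times Y$.
\end{Corollary}

The constant $1/2$ cannot be increased over any base with URPC (Example \ref{ex:half}), and the inequality must be strict by \cite{LT}. Under the hypothesis of Theorem 1 the good observables need not be dense (Example \ref{ex:dense}), so the usual general position argument is not available.

Our proof uses a finer invariant, the \textbf{embedding rate} $\emb_\epsilon(X|Y)$. It counts the Euclidean coordinates per unit of time which are needed to separate the points of each fibre up to an error $\epsilon$. For minimal systems it answers Problem \ref{problem} completely.

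\begin{TH2}
Let $(X,G)$ be a free minimal action with URPC and $\pi:X\to Y$ a factor map. The following are equivalent:
\begin{enumerate}
\item $\pi$ is $L$-embeddable;
\item the set of $f$ for which $I_f\times\pi$ is an embedding is a dense $G_\delta$ subset of $C(X,[0,1]^L)$;
\item for every $\epsilon>0$ there is $f\in C(X,[0,1]^L)$ such that all fibres of $I_f\times\pi$ have diameter less than $\epsilon$;
\item $\emb_\epsilon(X|Y)<L$ for every $\epsilon>0$.
\end{enumerate}
\end{TH2}

The case where $Y$ is a point gives a statement of Takens type which is not confined to mean dimension below $L/2$.

\begin{Corollary}\label{cor:zeroone}
If a free minimal $\Z^k$-action $X$ embeds in $([0,1]^L)^{\Z^k}$, then $I_f$ is an embedding for a generic $f\in C(X,[0,1]^L)$.
\end{Corollary}

In view of Shi's theorem, one would like to drop all hypotheses on towers from Theorem 1, replacing $\mdim(X|Y)$ by the conditional version $\dim(X|Y)$ of dynamical dimension (Section 4). This statement is false. The loss is a factor of $2$, up to an additive constant.

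\begin{TH3}
\begin{enumerate}
\item Every factor map of $\Z$-actions with $\dim(X|Y)<M/2$, where $M\in\N$, is $(2M+2)$-embeddable.
\item For every $n\in\N$ there is a factor map of $\Z$-actions with $\dim(X|Y)\le n$ which is not $(4n-1)$-embeddable.
\end{enumerate}
\end{TH3}

So the least $L$ which works for all factor maps with $\dim(X|Y)\le n$ lies between $4n$ and $4n+4$. We do not determine it exactly. Nor do we decide whether URPC can be omitted from Theorem 2 for general amenable groups.

Several ingredients of the proofs have earlier sources. Perturbing an observable tower by tower goes back to \cite{Lin} and is the method of \cite{GQS}. Recording the towers in the observable itself is an idea of \cite{GT,GQT}, and recording them on a small marker set is due to Naryshkin \cite{Nar}. In place of general position we use a small and rapidly oscillating perturbation, an elementary relative of the corrugations of Nash and Kuiper \cite{Nas,Kui}.

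Section 2 proves Theorem 1 and Corollary \ref{cor:Zk}, and Section 3 proves Theorem 2. Section 4 contains a result valid for all actions, from which we deduce Theorem 3(1). Appendix A gives the examples, including the one for Theorem 3(2).

\section{An embedding result involving conditional mean dimension}

We fix a factor map $\pi:X\to Y$ and a metric $d$ on $X$, and put
\[
R=\{(x,x')\in X\times X:\pi(x)=\pi(x')\}.
\]
Euclidean spaces carry the maximum norm $|\cdot|$, and inequalities between vectors are meant coordinatewise. A finite set $F\subset G$ is called sufficiently invariant if $|KF\triangle F|/|F|$ is sufficiently small for a sufficiently large finite set $K$.

For finite $F\subset G$ let $d_F(x,x')=\max_{t\in F}d(tx,tx')$. A continuous map $g$ on $X$ is an \textbf{$(\epsilon,F)$-embedding over $Y$} if $(x,x')\in R$ and $g(x)=g(x')$ imply $d_F(x,x')<\epsilon$. Let $\emb_\epsilon(F)$ be the least $M\ge0$ for which there is such a map into $\R^M$.

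The order of a finite open cover $\mathcal V$ at $x$ is $\ord(\mathcal V,x)=\#\{V\in\mathcal V:x\in V\}-1$, and the order of $\mathcal V$ is the maximum of this function. We call $\mathcal V$ \textbf{$(\epsilon,F)$-small} if $d_F(x,x')<\epsilon$ whenever $(x,x')\in R$ and $x,x'$ lie in a common member. Let $\widim_\epsilon(F)$ be the least order of such a cover.

An $(\epsilon,F)$-small cover of order $n$ gives an $(\epsilon,F)$-embedding over $Y$ into its nerve, which embeds in $\R^{2n+1}$. Conversely, an $(\epsilon,F)$-embedding over $Y$ into an $n$-dimensional compactum gives an $(\epsilon,F)$-small cover of order at most $n$, by pulling back a fine cover. Hence
\begin{equation}\label{eq:compare}
\widim_\epsilon(F)\le\emb_\epsilon(F)\le2\widim_\epsilon(F)+1.
\end{equation}
Both functions of $F$ are finite, monotone, subadditive and invariant under right translation. By the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW}, the following limits exist as $F$ becomes more and more invariant:
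\[
\mdim(X|Y)=\sup_{\epsilon>0}\lim_F\frac{\widim_\epsilon(F)}{|F|},\qquad
\emb_\epsilon(X|Y)=\lim_F\frac{\emb_\epsilon(F)}{|F|}.
\]
The first is Liang's conditional mean dimension, written in terms of a metric. By \eqref{eq:compare} we have $\emb_\epsilon(X|Y)\le2\mdim(X|Y)$.

It is convenient to allow observables with values in $\R^L$, since they can be rescaled. For $f\in C(X,\R^L)$ put
\[
R_f=\{(x,x')\in R:I_f(x)=I_f(x')\}.
\]
This is a closed invariant equivalence relation. We call $f$ \textbf{$\epsilon$-separating} if $d<\epsilon$ on $R_f$, and \textbf{separating} if $R_f$ is the diagonal. If $f$ is $\epsilon$-separating, compactness gives a finite $K\subset G$ and $\kappa>0$ with
\begin{equation}\label{eq:window}
\max_{t\in K}|f(tx)-f(tx')|\ge\kappa\quad\text{whenever }(x,x')\in R,\ d(x,x')\ge\epsilon.
\end{equation}
So the $\epsilon$-separating maps form an open set, and Baire's theorem gives the following.

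\begin{Lemma}\label{lem:baire}
Let $\mathcal F\subset C(X,\R^L)$ be nonempty. Suppose that for every $\epsilon>0$ the $\epsilon$-separating members of $\mathcal F$ are dense in $\mathcal F$. Then the separating maps form a dense $G_\delta$ subset of $\overline{\mathcal F}$.
\end{Lemma}

We now recall the notions concerning towers. A set $W\subset X$ is \textbf{$E$-free}, for $E\subset G$, if the sets $tW$ $(t\in E)$ are pairwise disjoint. An open set $U$ is \textbf{sweeping} if $GU=X$. By compactness, finitely many translates of a sweeping set $U$ cover $X$, and $U$ contains the closure of another sweeping set. The \textbf{marker property} says that $E$-free sweeping sets exist for all finite $E$.

The letter $\mu$ ranges over the invariant probability measures on $X$. Note that $\inf_\mu\mu(U)>0$ if $U$ is sweeping. For closed $C$ put $\capa(C)=\sup_\mu\mu(C)$. Two standard consequences of weak$^*$ compactness will be used:
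\begin{enumerate}[(C1)]
\item if closed sets $C_n$ decrease to $C$, then $\capa(C_n)\to\capa(C)$;
\item if $\capa(C)<\eta$, then $\#\{t\in S:tx\in C\}<\eta|S|$ for all $x\in X$ and all sufficiently invariant $S$.
\end{enumerate}

A \textbf{castle} is a finite family of pairs $(S_i,V_i)$, with finite shapes $S_i\subset G$ and open bases $V_i\subset X$, such that all the levels $tV_i$ $(t\in S_i)$ are pairwise disjoint. Its remainder is $X\setminus\bigcup_iS_iV_i$. The \textbf{uniform Rokhlin property} says that there are castles with arbitrarily invariant shapes and remainder of arbitrarily small capacity. \textbf{Comparison} says the following: if $C$ is closed, $U$ is open and $\mu(C)<\mu(U)$ for all $\mu$, then $C$ is covered by finitely many open sets which have pairwise disjoint translates inside $U$. In the rest of this section $(X,G)$ is free and has both properties.

A \textbf{reserve} is a pair $(U,s)$, where $s\in G\setminus\{e\}$ and $U$ is an $\{e,s,s^2\}$-free sweeping set. The case $s^2=e$ is allowed. A map $f=(f_1,\dots,f_L)\in C(X,\R^L)$ has a \textbf{plateau} if $f_1$ equals its maximum on $U\cup sU$ for some reserve $(U,s)$.

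\begin{Theorem}[contains Theorem 1]\label{thm:main}
Suppose that $\emb_\epsilon(X|Y)<L$ for every $\epsilon>0$, as is the case when $\mdim(X|Y)<L/2$. Then every $f\in C(X,\R^L)$ with a plateau is a uniform limit of separating maps, and $\pi$ is $L$-embeddable.
\end{Theorem}

The proof uses four lemmas, which are proved after it.

\begin{Lemma}\label{lem:split}
The action has the marker property. For all $m\in\N$ and $\eta>0$, every sweeping set contains $m$ pairwise disjoint sweeping sets whose closures have capacity less than $\eta$.
\end{Lemma}

\begin{Lemma}\label{lem:send}
For every reserve $(U,s)$ and $m\in\N$ there is $\eta_1>0$ with the following property. Let $C\subset X$ be closed with $\capa(C)<\eta_1$, let $\phi\in C(X,\R^m)$, let $\Gamma\in C(X,\R^M)$ with $M$ arbitrary, and let $\rho>0$. Then there is a continuous $\theta:X\to[0,1]$ which vanishes outside $U\cup sU$, equals $1$ on $U'\cup sU'$ for some sweeping $U'\subset U$, and satisfies the following whenever $I_\theta(x)=I_\theta(x')$:
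\begin{enumerate}
\item if $x\in C$, then $\phi(x)=\phi(x')$;
\item if $|\Gamma(tx)-\Gamma(tx')|\notin(0,\rho)$ for all $t\in G$, then $\Gamma(x)=\Gamma(x')$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{lem:lip}
Let $p$ be a continuous map from $X$ to a metric space $Z$. Let $u\in C(X,\R)$ satisfy $|u(x)-u(x')|<\delta$ whenever $p(x)=p(x')$. Then there is a Lipschitz function $\tilde u:Z\to\R$ with $u-\delta\le\tilde u\circ p\le u$.
\end{Lemma}

\begin{Lemma}\label{lem:fold}
Let $N>M\ge0$ be integers and $\Lambda,\delta>0$. There are $\rho>0$ and a Lipschitz map $\Psi:[0,1]^M\to[-\delta,0]^N$ such that, for every set $J$ of $M+1$ coordinates, the map $\Psi_J$ formed by these coordinates is injective and
\[
|\Psi_J(u)-\Psi_J(v)|\ge\Lambda|u-v|\quad\text{whenever }|u-v|\le\rho.
\]
\end{Lemma}

\begin{proof}[Outline of the proof of Theorem \ref{thm:main}]
We perturb a map with a plateau into an $\epsilon$-separating map which again has a plateau. On each tower we take an $(\epsilon,S_i)$-embedding $g_i$ over $Y$ and add a rapidly oscillating function of $g_i$. This does not yet separate points, but it creates a gap: two points which are not separated have either equal or $\rho$-distant values of $g_i$. By Lemma \ref{lem:send}(2), such a gap can be resolved using an arbitrarily small set. We write this information above the plateau, where it can be read off exactly.
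\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The zero map has a plateau by Lemma \ref{lem:split}. Let $f$ have a plateau on the reserve $(U,s)$, put $c=\max f_1$, and let $\epsilon,\delta>0$. By Lemma \ref{lem:baire} it suffices to find an $\epsilon$-separating map $f'$ with a plateau such that $\|f'-f\|_\infty\le2\delta$. Decreasing $\epsilon$, we assume that $d(x,x')<\epsilon$ implies $|f(x)-f(x')|<\delta$.

\textbf{Part 1. The castle.}
Choose $\eta>0$ with $\emb_\epsilon(X|Y)<L(1-3\eta)$. By Lemma \ref{lem:split} we may shrink $U$ so that $\capa(\overline U)<\eta/2$. By (C1) there is an open set $O\supset\overline U\cup s\overline U$ with $\capa(\overline O)<\eta$. Let $\beta:X\to[0,1]$ be continuous, equal to $0$ on $U\cup sU$ and to $1$ outside $O$.

Fix an $(\epsilon,\{e\})$-embedding $g_0:X\to\R^{M_0}$ over $Y$. Let $\eta_1$ be given by Lemma \ref{lem:send} for $(U,s)$ and $m=M_0+L+2$. Choose a castle $(S_i,V_i)_{i=1}^n$ whose remainder has capacity less than $\eta_1/2$. We take its shapes so invariant that $|S_i|>2/\eta_1$ and, with $M_i=\emb_\epsilon(S_i)$,
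\begin{equation}\label{eq:shapes}
M_i+1\le L(1-2\eta)|S_i|,\qquad \#\{t\in S_i:tx\in O\}\le\eta|S_i|\quad(x\in X).
\end{equation}
Replacing $(S_i,V_i)$ by $(S_it^{-1},tV_i)$ for some $t\in S_i$, we assume that $e\in S_i$. The bases are then disjoint, and $\mu(\bigcup_iV_i)\le\max_i1/|S_i|<\eta_1/2$ for all $\mu$.

By (C1) there are open sets $V_i'$ with $\overline{V_i'}\subset V_i$ such that $C_1=X\setminus\bigcup_iS_iV_i'$ has capacity less than $\eta_1/2$. Choose continuous functions $\chi_i:X\to[0,1]$ with $\chi_i=1$ on $V_i'$ and $\supp\chi_i\subset V_i$. The closed set
\[
C=C_1\cup\bigcup_i\supp\chi_i
\]
has capacity less than $\eta_1$.

\textbf{Part 2. The perturbation.}
Let $g_i:X\to[0,1]^{M_i}$ be an $(\epsilon,S_i)$-embedding over $Y$. Apply Lemma \ref{lem:lip}, with $p=\pi\times g_i$, to each coordinate of $x\mapsto(f(tx))_{t\in S_i}$. We obtain continuous maps $F_i:X\to(\R^L)^{S_i}$ and a constant $\Lambda>0$ such that $f(tx)-\delta\le F_i(x)_t\le f(tx)$ and
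\begin{equation}\label{eq:lip}
|F_i(x)-F_i(x')|\le\Lambda|g_i(x)-g_i(x')|\quad\text{for }(x,x')\in R.
\end{equation}
Let $\Psi_i:[0,1]^{M_i}\to([-\delta,0]^L)^{S_i}$ be given by Lemma \ref{lem:fold} with the constant $2\Lambda$, and let $\rho>0$ work for all $i$. Put $P_i=F_i+\Psi_i\circ g_i$. Define
\[
\tilde f(tx)=f(tx)+\beta(tx)\chi_i(x)\bigl(P_i(x)_t-f(tx)\bigr)\qquad(x\in V_i,\ t\in S_i),
\]
and $\tilde f=f$ on the remainder. Then $\tilde f$ is continuous, $f-2\delta\le\tilde f\le f$, and $\tilde f=f$ on $U\cup sU$.

By \eqref{eq:shapes} we may regard $\R^{M_i}$ as a subspace of $(\R^L)^{S_i}$. Define $\gamma\in C(X,\R^L)$ by $\gamma(tx)=\chi_i(x)g_i(x)_t$ for $x\in V_i$ and $t\in S_i$, and by $\gamma=0$ on the remainder. Apply Lemma \ref{lem:send} to $C$, $\rho$ and the maps
\[
\phi=\Bigl(g_0,\ \gamma,\ \sum_i\chi_i,\ \sum_ii\chi_i\Bigr),\qquad
\Gamma=(\chi_1g_1,\dots,\chi_ng_n).
\]
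With the resulting function $\theta$, put
\[
f'=\tilde f+(\delta\theta,0,\dots,0).
\]
Then $\|f'-f\|_\infty\le2\delta$. We have $\tilde f_1\le c$ everywhere, with equality where $\theta>0$. Therefore
\begin{equation}\label{eq:read}
\delta\theta=\max(f_1'-c,0).
\end{equation}
In particular $\max f'_1=c+\delta$, and $f'$ has a plateau on the reserve $(U',s)$.

\textbf{Part 3. Separation.}
By \eqref{eq:read}, every pair in $R_{f'}$ satisfies $I_\theta(x)=I_\theta(x')$, so Lemma \ref{lem:send} applies to it.

\begin{Claim}\label{claim:gap}
If $(x,x')\in R_{f'}$, then $\chi_i(x)=\chi_i(x')$ for all $i$, and $|\Gamma(x)-\Gamma(x')|\notin(0,\rho)$.
\end{Claim}

Let us first finish the proof using the claim. Since $R_{f'}$ is invariant, Lemma \ref{lem:send}(2) shows that $\Gamma(x)=\Gamma(x')$ for every $(x,x')\in R_{f'}$. Fix such a pair. If $x\in C_1$, then $g_0(x)=g_0(x')$ by Lemma \ref{lem:send}(1), so $d(x,x')<\epsilon$. Otherwise $x=tz$ with $z\in V_i'$ and $t\in S_i$. Put $z'=t^{-1}x'$. Then $(z,z')\in R_{f'}$, so $\chi_i(z')=\chi_i(z)=1$ and $\Gamma(z)=\Gamma(z')$. This gives $g_i(z)=g_i(z')$, and hence $d(x,x')\le d_{S_i}(z,z')<\epsilon$. Thus $f'$ is $\epsilon$-separating.

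It remains to prove Claim \ref{claim:gap}. If $x$ or $x'$ lies in $C$, then $\phi(x)=\phi(x')$. Since the $\chi_i$ have disjoint supports, the last two coordinates of $\phi$ determine all of them. If neither point lies in $C$, all the $\chi_i$ vanish at both. This proves the first assertion. For the second, fix $i$ with $\chi_i(x)>0$. Then $x,x'\in V_i$, and we show that $g_i(x)=g_i(x')$ unless $\chi_i(x)=1$ and $|g_i(x)-g_i(x')|>\rho$.

\textbf{Case (A). $\chi_i(x)<1$.} Then $x\in V_i\setminus V_i'$, so $tx\in C_1$ for every $t\in S_i$. Lemma \ref{lem:send}(1) gives $\gamma(tx)=\gamma(tx')$ for these $t$. As $\chi_i(x)=\chi_i(x')>0$, we get $g_i(x)=g_i(x')$.

\textbf{Case (B). $\chi_i(x)=1$ and $|g_i(x)-g_i(x')|\le\rho$.} By \eqref{eq:shapes}, at least $(1-2\eta)|S_i|$ elements $t\in S_i$ have $tx\notin O$ and $tx'\notin O$. For them,
\[
P_i(x)_t=f'(tx)=f'(tx')=P_i(x')_t.
\]
So $P_i(x)$ and $P_i(x')$ agree on a set $J$ of $M_i+1$ real coordinates. By Lemma \ref{lem:fold} and \eqref{eq:lip},
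\begin{align*}
2\Lambda|g_i(x)-g_i(x')|&\le|(\Psi_i)_J(g_i(x))-(\Psi_i)_J(g_i(x'))|\\
&\le|F_i(x)-F_i(x')|\le\Lambda|g_i(x)-g_i(x')|.
\end{align*}
Hence $g_i(x)=g_i(x')$. This proves the claim and the theorem.
\end{proof}

We now prove the four lemmas.

\begin{proof}[Proof of Lemma \ref{lem:split}]
The first assertion is in \cite{Nar}, and we recall the argument. Given a finite set $E$, take a castle whose remainder has capacity less than $1$ and whose shapes are so invariant that each $S_i$ contains a translate $Et_i$. Then $W=\bigcup_it_iV_i$ is $E$-free. The closed invariant set $X\setminus GW$ lies in the remainder. It therefore carries no invariant measure and is empty. After shrinking $W$, we may assume that $\overline W$ is $E$-free as well, so that $\capa(\overline W)\le1/|E|$.

Now let $U$ be sweeping, say $T^{-1}U=X$ with $T$ finite. Choose $u_1,\dots,u_m\in G$ with the sets $Tu_j$ pairwise disjoint, and a finite set $E$ containing all of them with $|T|/|E|<\eta$. With $W$ as above, put $U_j=U\cap Tu_jW$. These sets are disjoint, and $\capa(\overline{U_j})\le|T|/|E|$. For each $w\in W$ some $t\in T$ has $tu_jw\in U$, so $U_j$ is sweeping.
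\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:send}]
Choose disjoint sweeping sets $U_0,\dots,U_{m+1}\subset U$, and put $\eta_1=\min_{1\le j\le m}\inf_\mu\mu(U_j)$. Let $C,\phi,\Gamma,\rho$ be given.

We first reduce (2) to a statement like (1). Choose disjoint sweeping sets $\tilde U_1,\dots,\tilde U_M\subset U_{m+1}$, and then a sweeping set $W$ with $\capa(\overline W)<\inf_\mu\mu(\tilde U_j)$ for all $j$. Write $X=u_1W\cup\dots\cup u_rW$. Fix $0<\kappa\le1/2$ with $4\kappa\|\Gamma\|_\infty<\rho$, and put
\[
h(w)=\sum_{l=1}^r\kappa^l\,\Gamma(u_lw).
\]
Suppose that none of the numbers $|\Gamma(u_lw)-\Gamma(u_lw')|$ lies in $(0,\rho)$, and that the first nonzero one has index $l$. Then
\[
|h(w)-h(w')|\ge\kappa^l(\rho-4\kappa\|\Gamma\|_\infty)>0.
\]
Every $x$ has the form $u_lw$ with $w\in W$. So (2) follows if we arrange that $h(w)=h(w')$ whenever $w\in\overline W$ and $I_\theta(w)=I_\theta(w')$.

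Apply comparison to the pairs $(C,U_j)$ for $1\le j\le m$ and $(\overline W,\tilde U_j)$ for $1\le j\le M$, and shrink the resulting covers to closed covers. Attach the coordinate function $\phi_j$ to the pieces coming from $(C,U_j)$, and $h_j$ to those coming from $(\overline W,\tilde U_j)$. We obtain finitely many closed sets $C_\alpha$, elements $t_\alpha\in G$ and functions $\xi_\alpha\in C(X,\R)$, such that the sets $t_\alpha C_\alpha$ lie in pairwise disjoint open subsets $O_\alpha$ of $U\setminus U_0$. It suffices to find $\theta$ with
\begin{equation}\label{eq:goal}
x\in C_\alpha,\ I_\theta(x)=I_\theta(x')\quad\Longrightarrow\quad\xi_\alpha(x)=\xi_\alpha(x').
\end{equation}

Choose continuous $\psi_\alpha:X\to[0,1]$, supported in $O_\alpha$ and equal to $1$ on $t_\alpha C_\alpha$. Choose continuous $\psi_0:X\to[0,1]$, supported in $U_0$ and equal to $1$ on a sweeping set $U'$. Let $r_\alpha:\R\to(0,1)$ be continuous injections with pairwise disjoint ranges. Put
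\[
a=\psi_0+\sum_\alpha\psi_\alpha,\qquad
b(z)=\psi_0(z)+\sum_\alpha\psi_\alpha(z)\,r_\alpha(\xi_\alpha(t_\alpha^{-1}z)),\qquad
\theta(z)=a(z)+b(s^{-1}z).
\]
Then $0\le b\le a\le1$, and $(\theta(z),\theta(sz))=(a(z),b(z))$ for $z\in U$. So $\theta$ has values in $[0,1]$, vanishes outside $U\cup sU$ and equals $1$ on $U'\cup sU'$.

Moreover, $\theta(z)>\theta(sz)>0$ forces $z\in U$. Indeed, otherwise $z=su$ with $u\in U$. Then $\theta(z)=b(u)$, while $\theta(sz)$ equals $a(u)\ge b(u)$ if $s^2=e$, and equals $0$ if $s^2\ne e$.

Now let $x\in C_\alpha$ and $I_\theta(x)=I_\theta(x')$, and put $z'=t_\alpha x'$. Then
\[
(\theta(z'),\theta(sz'))=(\theta(t_\alpha x),\theta(st_\alpha x))=(1,r_\alpha(\xi_\alpha(x))).
\]
Hence $z'\in U$, $a(z')=1$ and $b(z')=r_\alpha(\xi_\alpha(x))$. As $b(z')<1$ and the ranges of the functions $r_\alpha$ are disjoint, we must have $\psi_\alpha(z')=1$. Thus $b(z')=r_\alpha(\xi_\alpha(x'))$, which proves \eqref{eq:goal}.
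\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
By compactness there is $r>0$ such that $|u(x)-u(x')|<\delta$ whenever $d_Z(p(x),p(x'))<r$. Take $\Lambda\ge2\|u\|_\infty/r$ and $\tilde u(z)=\min_{x\in X}\bigl(u(x)+\Lambda d_Z(z,p(x))\bigr)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fold}]
Let $\T^M=\R^M/\Z^M$ carry the quotient metric. The cylinder $\T\times[0,1]$ has a bi-Lipschitz embedding in $[0,1]^2$ as an annulus. By induction on $M$, the space $\T^M\times[0,1]$ has a bi-Lipschitz embedding in $[0,1]^{M+1}$. Compose it with an $N\times(M+1)$ Vandermonde matrix, any $M+1$ rows of which are independent, and then rescale and translate. We obtain a Lipschitz map $\tau:\T^M\times[0,1]\to[-\delta,0]^N$ and $\kappa>0$ such that every $\tau_J$ multiplies distances by at least $\kappa$.

Let $\ell(u)=\sum_j\ell_ju_j$, where the $\ell_j$ are positive, rationally independent, and have sum at most $1$. Put $\lambda=\Lambda/\kappa$, $\rho=1/(2\lambda)$ and
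\[
\Psi(u)=\tau(\lambda u+\Z^M,\ \ell(u)).
\]
If $|u-v|\le\rho$, then $\lambda u$ and $\lambda v$ are at distance $\lambda|u-v|$ in $\T^M$, which gives the inequality. If $\Psi_J(u)=\Psi_J(v)$, then $\lambda(u-v)\in\Z^M$ and $\ell(u-v)=0$, so $u=v$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Zk}]
A $\Z^k$-action with the marker property is free and has URPC \cite{GLT,Niu,Nar}, so Theorem 1 applies. The marker property passes to extensions. It remains to deduce it for $Y$ from finite Rokhlin dimension, by an argument in the style of the marker lemma of \cite{Sza}.

Call $A\subset Y$ $N$-sparse if $A\cap tA=\emptyset$ for $0<|t|\le N$. If $Y$ has Rokhlin dimension $D$, then for every $N$ there are $D+1$ open sets with $N$-sparse closures and sweeping union. So it suffices to merge two open sets $W,U$ with $5N$-sparse closures into one open set $W'$ with $N$-sparse closure and $\Z^kW'\supset W\cup U$; this is then done $D$ times.

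Let $W^+$ be a closed $5N$-sparse neighbourhood of $\overline W$, let $Q=\bigcup_{|u|\le N}uW^+$, and fix $t$ with $|t|=3N$. Put $W'=W\cup((U\cup tU)\setminus Q)$. No point $y$ has both $y$ and $ty$ in $Q$, so $\Z^kW'\supset U$. The set $\overline U\cup t\overline U$ is $N$-sparse, and the closure of $(U\cup tU)\setminus Q$ misses $u\overline W$ for $|u|\le N$. Hence $\overline{W'}$ is $N$-sparse.
\end{proof}

\section{An embedding criterion for minimal systems}

If $f\in C(X,\R^L)$ is $\epsilon$-separating and $K$ is as in \eqref{eq:window}, then
\begin{equation}\label{eq:block}
x\longmapsto(f(tx))_{t\in KF}
\end{equation}
is an $(\epsilon,F)$-embedding over $Y$. Thus $L$-embeddability always implies $\emb_\epsilon(X|Y)\le L$ for all $\epsilon$. For free actions with URPC, Theorem \ref{thm:main} therefore settles Problem \ref{problem} except when $\emb_\epsilon(X|Y)=L$ for some $\epsilon$. Minimality settles this case too.

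\begin{Theorem}[=Theorem 2]
If $(X,G)$ is free, minimal and has URPC, then conditions (1)--(4) of Theorem 2 are equivalent.
\end{Theorem}

\begin{proof}
Clearly (2)$\Rightarrow$(1)$\Rightarrow$(3). For the other implications we use truncation. Replace the first coordinate $f_1$ of a map $f$ by $\min(f_1,\max f_1-\delta)$. This changes $f$ by at most $\delta$, and the new first coordinate equals its maximum $c$ on a nonempty open set $V$. By minimality every nonempty open set is sweeping.

(4)$\Rightarrow$(2). Take $x\in V$. Its orbit visits $V$ at infinitely many times, since $V$ is sweeping and $G$ is infinite. So $sx\in V$ for some $s\ne e$. By freeness, a small neighbourhood $U$ of $x$ is $\{e,s,s^2\}$-free and has $U\cup sU\subset V$. Hence the truncated map has a plateau, and such maps are dense. By Theorem \ref{thm:main} the separating maps are dense in $C(X,\R^L)$, and they form a $G_\delta$ set. This gives (2), because $C(X,(0,1)^L)$ is open in $C(X,\R^L)$ and dense in $C(X,[0,1]^L)$.

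(3)$\Rightarrow$(4). Let $f$ be $\epsilon$-separating. As this is an open condition, we may assume that $f$ has been truncated. Choose a finite set $T$ with $T^{-1}V=X$, and take $K\supset T$ in \eqref{eq:window}. Given $F$, let $F_0\subset F$ be maximal such that the sets $Tu$ $(u\in F_0)$ are pairwise disjoint. Then $F\subset T^{-1}TF_0$, so $|F_0|\ge|F|/|T|^2$.

For each $u\in F_0$ and $x\in X$, the largest entry of the vector $(f_1(tux))_{t\in T}$ is $c$. This vector is therefore determined by its class modulo constant vectors, which lies in a space of dimension $|T|-1$. So we may save one coordinate in \eqref{eq:block} for each $u\in F_0$, and
\[
\emb_\epsilon(F)\le L|KF|-|F|/|T|^2.
\]
It follows that $\emb_\epsilon(X|Y)\le L-|T|^{-2}$.
\end{proof}

A free minimal $\Z^k$-action has the marker property, hence URPC. Taking $Y$ to be a point gives Corollary \ref{cor:zeroone}.

\section{Relative embeddings without towers}

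In this section the actions are arbitrary. We first show that approximate embeddings can always be combined into a true one, at the cost of doubling the number of coordinates. Amenability is not used.

\begin{Theorem}\label{thm:merge}
Suppose that for every $\epsilon>0$ there is an $\epsilon$-separating map $X\to[0,1]^M$. Then $\pi$ is $(2M+2)$-embeddable.
\end{Theorem}

\begin{proof}
Let $Z=Y\times([0,1]^M)^G$, with the action $t(y,z)=(ty,(z_{ut})_{u\in G})$. For $g\in C(X,[0,1]^M)$, the map $J_g=\pi\times I_g:X\to Z$ is equivariant. Throughout the proof, $\zeta=(y,z)$ and $\zeta'=(y,z')$ denote points with the same first coordinate, and
\[
\|\zeta-\zeta'\|=\sup_{t\in G}|z_t-z'_t|.
\]
This quantity is invariant. Fix a compatible metric on $Z$ which is bounded by it on such pairs, for instance the sum of the metric of $Y$ and a weighted sum of the numbers $|z_t-z_t'|$.

\textbf{Part 1. Admissible maps.}
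Call a continuous map $\Phi=(A,B):Z\to\R^{M+1}\times\R^{M+1}$ admissible if there are $C,r>0$ such that:
\begin{enumerate}[(a)]
\item $|\Phi(\zeta)-\Phi(\zeta')|\le C\|\zeta-\zeta'\|$;
\item $I_\Phi(\zeta)=I_\Phi(\zeta')$ implies $\zeta=\zeta'$;
\item one of the blocks $A,B$, say $A$, has the property that $I_A(\zeta)=I_A(\zeta')$ and $\|\zeta-\zeta'\|\le r$ imply $\zeta=\zeta'$.
\end{enumerate}
For example, $\Phi(y,z)=((z_e,0),0)$ is admissible. If $\Phi$ is admissible, there is $\delta_0>0$ such that
\begin{equation}\label{eq:margin}
\sup_{t\in G}|\Phi(t\zeta)-\Phi(t\zeta')|\le\delta_0\quad\Longrightarrow\quad\|\zeta-\zeta'\|\le r.
\end{equation}
Indeed, this supremum is lower semicontinuous and, by (b), positive on the compact set of pairs with $|z_e-z'_e|\ge r$. Every pair with $\|\zeta-\zeta'\|>r$ has a translate in that set.

Let $\mathcal F$ consist of all maps $\Phi\circ J_g$ with $\Phi$ admissible and $g\in C(X,[0,1]^M)$. We verify the hypothesis of Lemma \ref{lem:baire}.

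\textbf{Part 2. The perturbation.}
Let $f=\Phi\circ J_g\in\mathcal F$, where by symmetry $A$ is the block in (c). Let $\epsilon>0$ and $0<\delta\le\delta_0$. Decreasing $\epsilon$, we assume that $d(x,x')<\epsilon$ implies $|g(x)-g(x')|<\delta$. Let $g':X\to[0,1]^M$ be $\epsilon$-separating.

Apply Lemma \ref{lem:lip} to $p=J_{g'}$ and the coordinates of $g$, and truncate the values to $[0,1]$. We obtain a $\Lambda$-Lipschitz map $h:Z\to[0,1]^M$, for some $\Lambda>0$, with $|h\circ J_{g'}-g|\le\delta$. The map $H(\zeta)=(y,I_h(\zeta))$ of $Z$ is continuous and equivariant, and
\[
\|H\zeta-H\zeta'\|\le\Lambda\|\zeta-\zeta'\|,\qquad\|HJ_{g'}(x)-J_g(x)\|\le\delta.
\]
Let $\Psi:[0,1]^M\to[-\delta,0]^{M+1}$ and $\rho$ be given by Lemma \ref{lem:fold} with the constant $2C\Lambda$. Put
\[
A'(\zeta)=A(H\zeta),\qquad B'(\zeta)=B(H\zeta)+\Psi(z_e),\qquad\Phi'=(A',B').
\]
By (a), the map $f'=\Phi'\circ J_{g'}$ is within $(C+1)\delta$ of $f$. If $\Phi'$ is admissible, then $f'\in\mathcal F$ and $R_{f'}=R_{g'}$ by (b). So $f'$ is $\epsilon$-separating and the proof is complete.

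\textbf{Part 3. The map $\Phi'$ is admissible.}
Property (a) is clear. For (b), suppose that $I_{\Phi'}(\zeta)=I_{\Phi'}(\zeta')$. Then $I_A(H\zeta)=I_A(H\zeta')$, and for every $t$,
\begin{equation}\label{eq:Bdiff}
B(tH\zeta)-B(tH\zeta')=\Psi(z'_t)-\Psi(z_t).
\end{equation}
The right side has norm at most $\delta_0$, so $\|H\zeta-H\zeta'\|\le r$ by \eqref{eq:margin}. Now (c) gives $H\zeta=H\zeta'$. By \eqref{eq:Bdiff} and the injectivity of $\Psi$, we get $\zeta=\zeta'$.

Finally, (c) holds for the block $B'$ and the radius $\rho$. Suppose that $I_{B'}(\zeta)=I_{B'}(\zeta')$ and $\|\zeta-\zeta'\|\le\rho$. Then \eqref{eq:Bdiff} holds again, and it yields $2C\Lambda|z_t-z'_t|\le C\Lambda\|\zeta-\zeta'\|$ for all $t$. Hence $\zeta=\zeta'$.
\end{proof}

We define the \textbf{conditional dynamical dimension} by
\[
\dim(X|Y)=\sup_{\epsilon>0}\ \inf_{\mathcal V}\ \sup_\mu\int\ord(\mathcal V,x)\,d\mu(x),
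\]
where $\mathcal V$ ranges over the $(\epsilon,\{e\})$-small covers. When $Y$ is a point, this is Meyerovitch's invariant $\dim(X,G)$. We use two known results.
\begin{itemize}
\item \cite[Section 2]{Mey}: any two finite open covers $\mathcal U_1,\mathcal U_2$ of a compact metric space have a common finite open refinement $\mathcal V$ with $\ord(\mathcal V,x)\le\ord(\mathcal U_1,x)+\ord(\mathcal U_2,x)$ for all $x$.
\item \cite[Theorem 1.1]{Shi}: a $\Z$-action $Z$ with $\dim(Z,\Z)<M/2$ embeds in $([0,1]^M)^\Z$.
\end{itemize}

\begin{Theorem}[=Theorem 3(1)]
If $G=\Z$ and $\dim(X|Y)<M/2$, then $\pi$ is $(2M+2)$-embeddable.
\end{Theorem}

\begin{proof}
Let $\epsilon>0$. Choose an $(\epsilon,\{e\})$-small cover $\mathcal V$ with $c=\sup_\mu\int\ord(\mathcal V,x)\,d\mu<M/2$, and a subordinate partition of unity $\phi:X\to[0,1]^q$. Then $\phi$ is $\epsilon$-separating. Put $Z=I_\phi(X)$. We show that $\dim(Z,\Z)\le c$. Shi's theorem then gives $h:Z\to[0,1]^M$ with $I_h$ injective. So $h\circ I_\phi$ is $\epsilon$-separating, and Theorem \ref{thm:merge} applies.

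The covers we need are built as in \cite[Section 2]{Mey}. Fix a finite set $F\subset\Z$ and $r>0$. Choose pairwise disjoint finite $r$-dense sets $A_t\subset(0,1)$, for $t\in F$, whose union $A$ together with $1$ is rationally independent. Choose $0<\kappa<r$ such that the $\kappa$-neighbourhoods of the points of $A\cup\{0,1\}$ are disjoint, and no sum of at most $q$ terms from $A$ lies within $q\kappa$ of $1$.

The set $A_t$ cuts $[0,1]$ into intervals. Let $\mathcal W_t$ be the cover of $[0,1]$ by their open $\kappa$-neighbourhoods. Its order is $1$ at points within $\kappa$ of $A_t$, and $0$ elsewhere. The nonzero entries of a probability vector $p\in[0,1]^q$ cannot all be within $\kappa$ of $A$. Therefore
\[
\sum_{t\in F}\sum_{i=1}^q\ord(\mathcal W_t,p_i)\le\#\{i:p_i>0\}-1.
\]
Pull $\mathcal W_t$ back to $Z$ under $z\mapsto z_{t,i}$, for all $t\in F$ and $i\le q$. These covers have a common refinement $\mathcal W$ with $\ord(\mathcal W,z)\le\sum_{t,i}\ord(\mathcal W_t,z_{t,i})$. Every invariant measure $\nu$ on $Z$ is the image of an invariant measure $\mu$ on $X$. By invariance,
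\[
\int\ord(\mathcal W,z)\,d\nu\le\int\sum_{t,i}\ord(\mathcal W_t,\phi_i(x))\,d\mu\le\int\ord(\mathcal V,x)\,d\mu\le c.
\]
The mesh of $\mathcal W$ tends to $0$ as $F$ exhausts $\Z$ and $r\to0$. Hence $\dim(Z,\Z)\le c$.
\end{proof}

\appendix
\section{Optimality of the results}

In this appendix $|\cdot|$ is the Euclidean norm. Fix $n\in\N$. Let $B$ and $S$ be the unit ball and the unit sphere of the $2n$-dimensional space $\{v\in\R^{2n+1}:\sum_iv_i=0\}$. Let $\med(v)$ be the median of the entries of $v$, and define
\[
q:B\to\R^{2n+1},\qquad q(v)_i=\max(v_i-\med(v),0).
\]
At most $n$ entries of $q(v)$ are nonzero, so $Q=q(B)$ has dimension at most $n$. Also $q(v)-q(-v)=v-\med(v)(1,\dots,1)$, and hence
\begin{equation}\label{eq:anti}
|q(v)-q(-v)|\ge|v|.
\end{equation}
Maps which separate antipodal points in a complex of half the dimension are classical, see \cite{IJ}. The use of the Borsuk--Ulam theorem in the first example follows \cite{LT}.

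\begin{Example}[The constant $1/2$ in Theorem 1]\label{ex:half}
Let $Y$ be any system, $X=Y\times Q^G$, and $\pi$ the projection. If $Y$ is free with URPC, so is $X$ \cite{Nar}. Given $\epsilon$, for a large finite set $K$ the projection to $Q^{KF}$ is an $(\epsilon,F)$-embedding over $Y$. So $\mdim(X|Y)\le n$.

Choose the metric so that $d((y,z),(y,z'))\ge|z_e-z'_e|$, and let $g:X\to\R^M$ be a $(1,F)$-embedding over $Y$. Fix $y\in Y$. For $v\in B^F$, extended by zero outside $F$, put $x(v)=(y,(q(v_t))_{t\in G})$. By \eqref{eq:anti}, the odd map $v\mapsto g(x(v))-g(x(-v))$ has no zero on the boundary of $B^F$, which is a sphere of dimension $2n|F|-1$. The Borsuk--Ulam theorem gives $M\ge2n|F|$. Hence $\emb_1(X|Y)\ge2n$, and $\pi$ is not $(2n-1)$-embeddable.
\end{Example}

\begin{Example}[Separating maps need not be dense]\label{ex:dense}
Let $Y_0$ be free with URPC. Put $Y=Y_0\times([-1,1]^L)^G$ and $X=Y\times\{0,1\}$, with the trivial action on the last factor. Then $\mdim(X|Y)=0$. Let
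\[
f(y_0,z,\omega)=\bigl(\tfrac12,\dots,\tfrac12\bigr)+\tfrac14\omega z_e,
\]
and suppose that each coordinate of $f'$ is within $1/8$ of that of $f$. For fixed $y_0$, the map
\[
z\longmapsto z-4\bigl(I_{f'}(y_0,z,1)-I_{f'}(y_0,z,0)\bigr)
\]
sends $([-1,1]^L)^G$ continuously into itself. By Schauder's theorem it has a fixed point, so $f'$ is not separating. In particular, minimality cannot be omitted from Theorem 2.
\end{Example}

\begin{Example}[Proof of Theorem 3(2)]
We use a compactified mapping telescope; see \cite{MS} for telescopes in the embedding theory of compacta. Let
\[
X=\{v\in B^\N:\ |v_j|(1-|v_{j+1}|)=0\text{ for all }j\},\qquad Y=X/(v\sim-v),
\]
with the trivial action. In a point of $X$, every coordinate after a nonzero one lies in $S$.

If $q(v_k)=q(-v_k)$, then $v_k=0$ by \eqref{eq:anti}, and so $v_1=\dots=v_k=0$. Thus, for each $\epsilon$ and all large $k$, the map $v\mapsto q(v_k)$ is an $(\epsilon,\{e\})$-embedding over $Y$ into $Q$. Hence $\dim(X|Y)\le n$.

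Suppose that $f:X\to\R^L$ is separating. As the action is trivial, the odd map $\Delta(v)=f(v)-f(-v)$ vanishes only at $v=0$. On the compact set $S^\N\subset X$ we have $|\Delta|\ge\kappa$ for some $\kappa>0$. Choose $k$ such that $|\Delta(v)-\Delta(v')|<\kappa$ whenever $v,v'\in S^\N$ agree in their first $k$ coordinates.

For $a,b\in S$ we define a path in $\R^L\setminus\{0\}$. It first follows the straight segment from $\Delta(a,a,a,\dots)$ to $\Delta(a,\dots,a,b,b,\dots)$, where $a$ is repeated $k$ times. This segment avoids $0$ by the choice of $k$. Next we shrink the first coordinate linearly to $0$, then the second, and so on up to the $k$-th. This is a path in $X\setminus\{0\}$, and we follow its image under $\Delta$ to $\Delta(0,\dots,0,b,b,\dots)$.

The whole path depends continuously on $(a,b)$ and changes sign when both $a$ and $b$ do. Its starting point depends only on $a$, and its end point only on $b$. So the paths define an odd map from the join $S*S$, a sphere of dimension $4n-1$, to $\R^L\setminus\{0\}$. By the Borsuk--Ulam theorem, $L\ge4n$.

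The maps $v\mapsto v_k$ are $\epsilon$-separating for large $k$ and have $2n$ coordinates. So this example also shows that, for even $M$, the number $2M+2$ in Theorem \ref{thm:merge} cannot be lowered below $2M$.
\end{Example}

\begin{Remark}
In Theorem 1 one cannot replace $\mdim(X|Y)$ by the mean dimension of the fibres of $\pi$. A $\Z$-action $X$ with the marker property and $\mdim(X)>L+1$ has a factor $Y$ with $\mdim(Y)<1$ whose fibres have mean dimension zero \cite{Tsu,Shi2}. An embedding in $([0,1]^L)^\Z\times Y$ would force $\mdim(X)\le L+\mdim(Y)$.
\end{Remark}

\end{document}
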